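\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Vh}{V_{\mathrm{hyp}}}
\newcommand{\Vb}{V_{\mathrm b}}

\title[Hyperbolic classes and Hodge decomposition]{Hyperbolic classes do not respect the Hodge decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct projective surfaces on which every K\"ahler metric is the $(1,1)$-part of a $\tilde d$-bounded closed form, although the general K\"ahler class is not $\tilde d$-bounded. In particular, an SKT hyperbolic K\"ahler metric need not be K\"ahler hyperbolic. This answers a question of S.~Marouani.
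\end{abstract}

\maketitle

\section{Introduction}

Gromov's K\"ahler hyperbolicity \cite{Gro91} has several variants designed for non-K\"ahler metrics, and one would like to know whether they give back the original notion when the metric is K\"ahler. This is the first of the open problems listed by S.~Marouani in \cite[\S 9.5]{Mar26b}:

\smallskip
\noindent\emph{``we do not know whether every K\"ahler SKT hyperbolic metric is K\"ahler hyperbolic''.}
\smallskip

Let $X$ be a compact complex manifold of dimension $n$, with universal cover $\tilde X$. Forms on $\tilde X$ are measured with a metric lifted from $X$. A closed form on $X$ is \emph{$\tilde d$-bounded} if its lift has a bounded primitive. This only depends on its cohomology class, which is then called \emph{hyperbolic}. We write $\Vh(X)\subset H^2(X,\R)$ for the space of hyperbolic classes of degree two. It contains the space $\Vb(X)$ of classes coming from the bounded cohomology of $\pi_1(X)$.

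\begin{defn}
A K\"ahler metric $\omega$ on $X$, with lift $\tilde\omega$, is
\begin{itemize}
\item \emph{K\"ahler hyperbolic} if $\omega$ is $\tilde d$-bounded;
\item \emph{H-S hyperbolic} (for Hermitian-symplectic) if $\omega+\sigma+\bar\sigma$ is closed and $\tilde d$-bounded for some $(2,0)$-form $\sigma$ on $X$;
\item \emph{SKT hyperbolic} if $\tilde\omega=\partial a+\bar\partial\bar a$ for some bounded $(0,1)$-form $a$ on $\tilde X$;
\item \emph{balanced hyperbolic} if $\omega^{n-1}$ is $\tilde d$-bounded.
\end{itemize}
\end{defn}

The last three notions are due to Khelifati, Marouani and Marouani--Popovici respectively; see \cite[\S 1]{Mar26b}. The first condition implies the second, and the second implies the third. The third is already enough for Kobayashi hyperbolicity and for Gromov's $L^2$ vanishing theorem \cite[Corollary 3.9]{Mar26b}.

It is observed in \cite[Theorem 1.6]{Mar26b} that H-S hyperbolicity and K\"ahler hyperbolicity agree as soon as $\Vh(X)$ is compatible with the Hodge decomposition. This is so when $h^{2,0}(X)=0$, for products of hyperbolic curves, and when all classes of degree two are bounded. We show that it fails in general.

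\begin{mainthm}
For every $m\ge1$ there is a smooth projective surface $X$, admitting a K\"ahler hyperbolic metric, with the following properties.
\begin{itemize}
\item[(i)] For every K\"ahler metric $\omega$ on $X$ there is a holomorphic $2$-form $\sigma$ such that $\omega+\sigma+\bar\sigma$ is $\tilde d$-bounded.
\item[(ii)] The space $\Vh(X)\cap H^{1,1}(X,\R)$ has codimension at least $m$ in $H^{1,1}(X,\R)$.
\item[(iii)] One has $\Vb(X)=\Vh(X)$, and every closed $2$-form on $X$ becomes exact on $\tilde X$.
\end{itemize}
\end{mainthm}

By (iii), no $2$-sphere is responsible for (ii): all the K\"ahler forms have primitives on $\tilde X$, and what fails is only their boundedness. The key step is to find a torus in $X$ which is not homologous to zero and whose Poincar\'e dual $\beta$ is a bounded class. The Hodge index theorem then forces $\beta^{1,1}$ to have non-zero integral over this torus, so that it cannot be hyperbolic.

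Our surfaces are covers of ball quotients branched along totally geodesic curves. When these curves are disjoint, as in the work of Stover--Toledo \cite{ST22} and in its real predecessor \cite{GT87}, the cover is negatively curved and all classes are bounded. Here the curves bound a few quadrilaterals, far from one another, and a torus lies over each of them. We prove that coning off the tori, together with some circles, yields a hyperbolic group. This is analogous to the coning off of cusps \cite{FM10}, which is used in \cite[\S 5]{BCDT24} to produce hyperbolic classes on toroidal compactifications.

\begin{cor}\label{cor:hodge}
There are smooth projective surfaces $X$ for which neither $\Vh(X)$ nor $\Vb(X)$ is a real sub-Hodge structure of $H^2(X,\R)$.
\end{cor}

The next corollary answers the question quoted above, in every dimension in which it is not trivial.

\begin{cor}\label{cor:skt}
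For every $n\ge2$ there is a projective $n$-fold with a K\"ahler metric which is H-S hyperbolic and SKT hyperbolic, but not K\"ahler hyperbolic. For $n\ge3$, this metric can be chosen to be balanced hyperbolic as well.
\end{cor}

These are statements about metrics and their classes. Our manifolds carry other metrics which are K\"ahler hyperbolic, so we do not decide whether a manifold admitting an H-S hyperbolic metric must admit a K\"ahler hyperbolic one \cite[Question 4.12]{Mar26a}. The Main Theorem does show that such a metric cannot always be obtained by taking the $(1,1)$-part.

\section{Tools}

We first state the known results that we need, and then study the local models of our construction.

\subsection{Bounded and hyperbolic classes}

\begin{prop}\label{prop:classes}
Let $X$ be a compact connected manifold.
\begin{itemize}
\item[(i)] One has $\Vb(X)\subset\Vh(X)$.
\item[(ii)] A hyperbolic class has integral zero over every $2$-torus mapped to $X$.
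\item[(iii)] Let $X'$ be a finite connected complex with word hyperbolic fundamental group and with $\pi_2(X')=0$. For every continuous map $X\to X'$, the image of $H^2(X',\R)$ is contained in $\Vb(X)$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), see \cite{Ked09} or \cite[\S 2.3]{BCDT24}. For (ii), apply Stokes' formula to a square of side $k$ in the universal cover of the torus: $k^2$ times the integral is $O(k)$. In (iii), put $Q=\pi_1(X')$. Since $\pi_2(X')=0$, every class of degree two on $X'$ comes from $H^2(Q,\R)$, by Hopf's theorem (see \cite[\S 2.2]{BCDT24}). Since $Q$ is hyperbolic, the map $H^2_b(Q,\R)\to H^2(Q,\R)$ is onto \cite{Min01}.
\end{proof}

\subsection{Hyperbolic spaces}

We define $\delta$-hyperbolicity by the four point condition, so that it passes to subsets. The following facts go back to Gromov and Rips.

\begin{thm}\label{thm:hyp}
Let $Z$ be a geodesic metric space.
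\begin{itemize}
\item[(i)] If all the asymptotic cones of $Z$ are real trees, then $Z$ is hyperbolic \cite[\S 3]{Dru02}.
\item[(ii)] Let $\rho>10^7\delta$. If all the balls of radius $\rho$ in $Z$ are $\delta$-hyperbolic, and if $\pi_1(Z)$ is normally generated by free loops of diameter less than $10^{-5}\rho$, then $Z$ is $300\delta$-hyperbolic \cite[Theorem A.1]{Cou14}.
\item[(iii)] If $Z$ is $\delta$-hyperbolic and $d$ is large enough in terms of $\delta$, then the Rips complex, whose simplices are the finite subsets of $Z$ of diameter at most $d$, is contractible \cite[III.$\Gamma$.3.23]{BH99}.
\end{itemize}
\end{thm}

\subsection{Finite covers}

An arithmetic lattice in $\mathrm{PU}(2,1)$ is \emph{of simple type} if it is defined by a Hermitian form over a CM field.

\begin{thm}[{\cite[Proposition 5.1]{ST22}}]\label{thm:ST}
Let $S$ be the quotient of the ball by a torsion free cocompact congruence lattice of simple type, and let $D\subset S$ be a smooth totally geodesic divisor. Then some finite \'etale cover of $S$ has a double cover branched along the preimage of $D$. Equivalently, $\mathcal O(D)$ acquires a square root on a finite \'etale cover.
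\end{thm}

\begin{thm}[\cite{Luc94}]\label{thm:luck}
Let $(\Lambda_k)$ be a decreasing sequence of normal subgroups of finite index of a group $\Lambda$, with trivial intersection. Let $A$ be a matrix over $\Z[\Lambda]$, and let $A_k$ be the linear map that it induces between powers of $\C[\Lambda/\Lambda_k]$. Then $\operatorname{rank}(A_k)/[\Lambda:\Lambda_k]$ converges to the von Neumann dimension of the closure of the image of $A$ acting between powers of $\ell^2(\Lambda)$.
\end{thm}

\subsection{Four lines in the ball}\label{sec:models}

On $\C^3$, with basis $e_0,e_1,e_2$, consider the Hermitian form
$$
h=|z_1|^2+|z_2|^2-\sqrt2\,|z_0|^2 .
$$
Its negative directions form the ball $\B=\{|z_1|^2+|z_2|^2<\sqrt2\}\subset\C^2$. We give $\B$ the complex hyperbolic metric with curvature in $[-4,-1]$. The open metric balls $B(y,r)$ are convex subsets of $\C^2$. By a \emph{line} we mean a complex geodesic of $\B$.

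Let $\I=\{1,2\}\times\{+,-\}$. For $i=(j,\pm)\in\I$ put
$$
v_i=2\sqrt2\,e_j\pm e_0,\qquad L_i=v_i^\perp\cap\B=\{z_j=\pm\tfrac12\}.
$$
We call $\{(j,+),(j,-)\}$ an \emph{opposite pair}. The four lines meet $B(0,1)$, and their circles at infinity are disjoint. The two lines of an opposite pair are disjoint, and $0$ is the midpoint of their common perpendicular.

Let $I\subset\I$. For $j=1,2$, let $P_j$ be the product of the factors $z_j\mp\frac12$ with $(j,\pm)\in I$. If $P_j\ne1$, let $C_j\to\C$ be the double cover $w_j^2=P_j(z_j)$, and let $K_j$ be the convex hull of the roots of $P_j$. If $P_j=1$, let $C_j=\C$ and $K_j=\{0\}$. We denote by
$$
p\colon M_I\to\B
$$
the part of $C_1\times C_2$ lying over $\B$, and we set $K_I=K_1\times K_2\subset B(0,1)$.

\begin{lem}\label{lem:retract}
If $B\subset\B$ is an open convex subset of $\C^2$ containing $K_I$, then $p^{-1}(B)$ deformation retracts onto $p^{-1}(K_I)$. The latter is a smooth totally real torus if $I=\I$, a circle if $I$ contains exactly one opposite pair, and a point otherwise.
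\end{lem}

\begin{proof}
Take the straight line homotopy from the identity to the Euclidean projection onto $K_I$. It preserves $B$ and acts on each coordinate separately. For $t<1$ it is an isotopy of the $j$-th coordinate plane fixing $K_j$ pointwise, so it lifts to $C_j$. The lift extends continuously to $t=1$, since lifting preserves the Euclidean length of paths. Finally, the preimage of $[-\frac12,\frac12]$ in $\{w^2=z^2-\frac14\}$ is the circle $z=\frac12\cos\theta$, $w=\frac{\sqrt{-1}}2\sin\theta$.
\end{proof}

All branched covers of $\B$ will carry the length metric lifted from $\B$.

\begin{rem}\label{rem:balls}
Let $x,x'$ be points over $y\in\B$ in two branched covers. Suppose that the components over $B(y,3\rho)$ which contain them are isomorphic over $\B$, with $x$ corresponding to $x'$. Then $B(x,\rho)$ and $B(x',\rho)$ are isometric, because shortest paths between their points stay in these components.

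Also, in a cover of degree at most $4$, a component over $B(y,r)$ is a connected union of at most four balls of radius $r$. Hence its intrinsic diameter is at most $8r$.
\end{rem}

\begin{lem}\label{lem:model}
There are constants $b,\delta\ge1$ such that:
\begin{itemize}
\item[(i)] if $B(y,r)$ meets two of the lines $L_i$, then $d(0,y)\le2r+b$;
\item[(ii)] all the spaces $M_I$ are $\delta$-hyperbolic.
\end{itemize}
\end{lem}

\begin{proof}
Two of the lines have no common point at infinity, so the Gromov product at $0$ of a point $y'$ of the first and a point $y''$ of the second is at most some constant $b$. If $y',y''\in B(y,r)$, this gives
$$
2d(0,y)-2r\le d(0,y')+d(0,y'')\le d(y',y'')+2b\le 2r+2b,
$$
which is (i).

If $|I|\le1$, then $M_I$ is either $\B$ or its double cover branched along one line, and it is $\mathrm{CAT}(-1)$ \cite[\S4.4]{Gro87}. In general we use Theorem \ref{thm:hyp}(i). On each model, the function $f=d(0,p(\cdot))$ differs by a bounded amount from the distance to a base point $o$. Let $x\in M_I$ with $f(x)>3b$. By (i), the ball $B(p(x),f(x)/3)$ meets at most one of the lines. The equations of the other lines have square roots on it. By Remark \ref{rem:balls}, $B(x,f(x)/9)$ is therefore isometric to a ball of some $M_{\{i\}}$, by an isometry which preserves $f$.

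Consider an asymptotic cone of $M_I$, with base points $x_k$ and scales $\lambda_k\to\infty$. If $f(x_k)/\lambda_k\to\infty$ along the ultrafilter, it is an asymptotic cone of some $M_{\{i\}}$, hence a real tree. Otherwise $o$ defines a point of the cone. Every other point has a neighbourhood isometric to a ball in a real tree, in such a way that $d(o,\cdot)$ becomes the distance to a fixed point of that tree. Along an embedded arc in a tree, such a function has no local maximum at an interior point. So the cone contains no simple closed curve, as one sees by maximizing $d(o,\cdot)$ on it. Being geodesic, the cone is a real tree.
\end{proof}

\section{Proof of Main Theorem}

We fix a large number $R$. How large it has to be depends only on $b$ and $\delta$, and will be specified in the proof of Proposition \ref{prop:cone}.

\subsection{The surfaces}

Let $E=\mathbb Q(\sqrt2,\sqrt{-1})$, with ring of integers $\mathcal O_E$. The conjugate of $h$ under $\sqrt2\mapsto-\sqrt2$ is positive definite. Thus $h$ has no non-zero isotropic vector in $E^3$, and $\mathrm{SU}(h,\mathcal O_E)$ is a cocompact lattice of simple type. Let $\Gamma$ be its principal congruence subgroup of level $N\ge3$, which acts freely on $\B$. We consider the lines $\gamma L_i$, for $\gamma\in\Gamma$ and $i\in\I$. Their relative positions are controlled by a congruence argument, of a kind familiar since \cite{Mil76}.

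\begin{lem}\label{lem:chart}
If $N$ is large enough, then for every $y\in\B$ there are $I\subset\I$ and $g\in\mathrm U(h)$ with the following property. For each $i\in\I$, the set of $w\in\Gamma v_i$ such that $w^\perp$ meets $B(y,R)$ is $\{gv_i\}$ if $i\in I$, and is empty otherwise.
\end{lem}

\begin{proof}
The vectors $w\in\C^3$ such that $h(w,w)=8-\sqrt2$ and $w^\perp$ meets $\overline{B(0,R)}$ form a compact set. By homogeneity, if $w\in\Gamma v_i$ and $w'\in\Gamma v_{i'}$ define lines meeting $B(y,R)$, then $|h(w,w')|$ is bounded in terms of $R$. The conjugates of $h(w,w')$ under $\sqrt2\mapsto-\sqrt2$ are bounded by the Cauchy--Schwarz inequality. So all the conjugates of
$$
h(w,w')-h(v_i,v_{i'})\in N\mathcal O_E
$$
are bounded independently of $N$, and this number vanishes for $N$ large.

If $i=i'$, we get $h(w-w',w-w')=0$, whence $w=w'$. The vectors under consideration therefore form a family $(w_i)_{i\in I}$ with the same Gram matrix as $(v_i)_{i\in I}$. As $h$ is anisotropic over $E$, the rule $v_i\mapsto w_i$ defines an isometry between their $E$-spans. It extends to $E^3$ by Witt's theorem.
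\end{proof}

Fix such an $N$, and call $(g,I)$ a \emph{chart at $y$}. By the lemma,
$$
\D_j=\Gamma L_{(j,+)}\cup\Gamma L_{(j,-)},\qquad j=1,2,
$$
are smooth closed divisors in $\B$ which meet transversally. Apply Theorem \ref{thm:ST} to the images of the four lines $L_i$ in $\Gamma\backslash\B$. We get a subgroup $\Lambda\subset\Gamma$ of finite index such that the line bundles of the two divisors $\Lambda\backslash\D_j$ have square roots on $S=\Lambda\backslash\B$.

Let $X\to S$ be the fibre product of the two corresponding double covers. It is a smooth projective surface. We have $X=\Lambda\backslash Y$, where
$$
Y=\{(z,w)\in\B\times\C^2: w_1^2=s_1(z),\ w_2^2=s_2(z)\}
$$
and $s_j$ is a holomorphic function with divisor $\D_j$. Write again $p\colon Y\to\B$ for the projection. Let $(g,I)$ be a chart at $y$. Non-vanishing holomorphic functions on a ball have square roots. So, over any ball $B\subset B(y,R)$, each component of $Y$ is isomorphic to a component of $M_I$ over $g^{-1}B$. In particular $Y$ is connected, since $(\mathrm{id},\I)$ is a chart at $0$.

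In Subsections \ref{sec:cone} and \ref{sec:classes}, $\Lambda$ may be replaced by any subgroup of finite index, without changing $Y$. We shall use this freedom in Subsection \ref{sec:tori}.

\subsection{A hyperbolic quotient of the fundamental group}\label{sec:cone}

Call $c\in\B$ a \emph{centre} if it is the midpoint of the common perpendicular of two distinct lines of the same $\D_j$ which are at distance less than $2$. Let $(g,I)$ be a chart at $y$. If $I$ contains an opposite pair, then $g(0)$ is a centre. Conversely, if $c\in B(y,R-1)$ is a centre, its two lines meet $B(y,R)$; so $I$ contains an opposite pair and $c=g(0)$.

Taking $y=c$, we see that distinct centres are at distance at least $R-1$, and that all the lines of $\D_1\cup\D_2$ meeting $B(c,R)$ meet $B(c,1)$. Consequently, a chart at $y$ is also a chart at any centre lying in $B(y,R-1)$.

For a centre $c$ with chart $(g,I)$, put $K_c=g(K_I)\subset B(c,1)$. This does not depend on the chart, because $g$ is determined on the span of the $v_i$, $i\in I$, whose projectivization contains $K_I$. The components of the sets $p^{-1}(K_c)\subset Y$ will be called \emph{cores}. They are pairwise disjoint circles and totally real tori. As $\Lambda$ permutes the centres freely, the cores project to finitely many disjoint embedded circles and tori in $X$.

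Let $Y'$ be obtained from $Y$ by attaching a cone over each core, and let $X'=\Lambda\backslash Y'\supset X$. Extend $p$ continuously to $Y'$ by mapping each cone into the corresponding contractible set $K_c$.

\begin{lem}\label{lem:contr}
Let $b+4\le r\le R/10$. Every ball $B(y,r)$ is contained in a ball $B'$ of radius at most $4r$ such that each component of the preimage of $B'$ in $Y'$ is contractible. Such a component consists of a component of the preimage of $B'$ in $Y$ and of at most one whole cone.
\end{lem}

\begin{proof}
Suppose that $B(y,r+2)$ meets at most one line of $\D_1\cup\D_2$. Then $B'=B(y,r)$ meets no $K_c$. A component over $B'$ is either a copy of $B'$ or a double cover branched along one line. In the second case, a linear contraction of $B'$ to a point of that line lifts to it.

Otherwise, let $(g,I)$ be a chart at $y$. By Lemma \ref{lem:model}(i) we have $d(y,g(0))\le 2(r+2)+b\le3r$, so that
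$$
B(y,r)\subset B':=B(g(0),4r)\subset B(y,7r).
$$
If $K_c$ meets $B'$, then $c\in B(y,R-1)$; hence $I$ contains an opposite pair and $K_c=g(K_I)$. We now apply Lemma \ref{lem:retract}. If $I$ contains no opposite pair, the components over $B'$ in $Y$ are contractible, and no cone is added. If it contains one, each of them deformation retracts onto a core, and exactly the cone over this core is added.
\end{proof}

\begin{prop}\label{prop:cone}
If $R$ is large enough, then $Q=\pi_1(X')$ is word hyperbolic and $\pi_2(X')=0$.
\end{prop}

\begin{proof}
Let $Z'$ be the universal cover of $X'$, hence of $Y'$, and let $Z\subset Z'$ be the preimage of $X$. Since $\pi_1(X)\to Q$ is onto, $Z$ is connected. With the length metric lifted from $\B$, it is a proper geodesic space on which $Q$ acts properly and cocompactly by isometries.

The contractible sets of Lemma \ref{lem:contr} lift homeomorphically to $Z'$. By Remark \ref{rem:balls}, this has two consequences. First, for $\rho=R/30$, every ball of radius $\rho$ in $Z$ is isometric to a ball of some $M_I$, and so is $\delta$-hyperbolic. Second, the lifts of the cores to $Z$ have diameter at most $8$. Loops in these lifts normally generate $\pi_1(Z)$, by van Kampen's theorem, because $Z'$ is simply connected. If $\rho>10^7\delta$, Theorem \ref{thm:hyp}(ii) shows that $Z$ is $300\delta$-hyperbolic. Thus $Q$ is hyperbolic. Note that the constant $300\delta$ does not depend on $R$.

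Choose a map of sets $\kappa\colon Z'\to Z$ which is the identity on $Z$ and sends each cone into its base. Define the \emph{size} of a subset of $Z'$ as the diameter of its image under $\kappa$. A set of size at most $r$ lies in a connected subset of $Z'$ whose image in $\B$ is contained in a ball of radius $r+9$. So Lemma \ref{lem:contr} and Remark \ref{rem:balls} give constants $A,r_0\ge20$, depending only on $b$, such that:
\begin{itemize}
\item[$(*)$] for $r_0\le r\le R/A$, every subset of $Z'$ of size at most $r$ lies in a contractible subset of size at most $Ar$.
\end{itemize}
By Theorem \ref{thm:hyp}(iii), we can fix $d\ge r_0$, depending only on $b$ and $\delta$, for which the Rips complex of $Z$ is contractible. Assume that $R\ge(2A)^3d$.

Let $\varphi\colon S^2\to Z'$ be continuous. Triangulate $S^2$ so finely that the image of each simplex has size at most $d$. On the vertices, $\kappa\circ\varphi$ defines a simplicial map to the Rips complex. It extends to a simplicial map on a triangulation of the $3$-ball which restricts to the given triangulation of $S^2$. This defines $\varphi$ on the interior vertices. Using $(*)$, we extend $\varphi$ over the remaining simplices of dimension $k=1,2,3$ in turn, with images of size at most $(2A)^kd$. Hence $\pi_2(Z')=0$.
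\end{proof}

\subsection{The hyperbolic classes of $X$}\label{sec:classes}

Let $\T\subset H^2(X,\R)$ be the span of the Poincar\'e duals of the core tori of $X$. Orthogonals are taken for the intersection form.

\begin{prop}\label{prop:V}
One has $\Vb(X)=\Vh(X)=\T^\perp$. Moreover, every class in $H^2(X,\R)$ vanishes on $\pi_2(X)$.
\end{prop}

\begin{proof}
A class in $\T^\perp$ restricts to zero on every core, so it extends to $X'$. By Propositions \ref{prop:cone} and \ref{prop:classes} we get
$$
\T^\perp\subset\Vb(X)\subset\Vh(X)\subset\T^\perp .
$$

For the second assertion, note that $H_2(Z',\R)=0$ by the Hurewicz theorem. Let $C$ range over the lifted cores in $Z$. The Mayer--Vietoris sequence shows that $\bigoplus_C H_2(C,\R)\to H_2(Z,\R)$ is surjective and that $\bigoplus_C H_1(C,\R)\to H_1(Z,\R)$ is injective. A sphere in $X$ lifts to $Z$, where it is homologous to a finite sum $\sum a_\ell[T_\ell]$ of distinct core tori. For each $\ell$ there are $\xi,\xi'\in H^1(Z,\R)$ which restrict to a basis of $H^1(T_\ell,\R)$ and to zero on the other cores. Since $\xi\cup\xi'$ vanishes on spheres, $a_\ell=0$.
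\end{proof}

\subsection{The tori are not homologous to zero}\label{sec:tori}

Let $T=p^{-1}(K_\I)\subset Y$ be the core over the square $K_\I=[-\frac12,\frac12]^2$.

\begin{lem}\label{lem:period}
There is a holomorphic $2$-form $\eta$ on $Y$ such that $\int_Y\eta\wedge\bar\eta<\infty$ and $\int_T\eta\ne0$.
\end{lem}

\begin{proof}
The function $\log|s_1s_2|$ is plurisubharmonic on the bounded pseudoconvex domain $\B$. By the H\"ormander--Bombieri theorem \cite[\S4.4]{Hor90}, there is a holomorphic function $F\not\equiv0$ on $\B$ such that $|F|^2/|s_1s_2|$ is Lebesgue integrable. For any polynomial $q(z_1,z_2)$, the form
$$
\eta=qF\,\frac{dz_1\wedge dz_2}{w_1w_2}
$$
is holomorphic on $Y$, since $w_1w_2=0$ is the ramification divisor of $p$. It is square integrable, since $q$ is bounded and $|w_1w_2|^2=|s_1s_2|$.

Near $K_\I$ write $s_j=u_j^2\,(z_j^2-\frac14)$, with $u_j$ holomorphic and non-vanishing. Then $T$ is parametrized by $z_j=\frac12\cos\theta_j$, $w_j=\frac{\sqrt{-1}}2u_j\sin\theta_j$, and
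$$
\int_T\eta=-\int_{[0,2\pi]^2}(qG)\bigl(\tfrac12\cos\theta_1,\tfrac12\cos\theta_2\bigr)\,d\theta_1\,d\theta_2,
\qquad G=\frac F{u_1u_2}.
$$
The holomorphic function $G$ does not vanish identically on the real square $K_\I$. It is enough to take $q$ uniformly close to $\overline G$ on $K_\I$, which is possible by the Weierstrass approximation theorem.
\end{proof}

\begin{prop}\label{prop:T}
After replacing $\Lambda$ by a subgroup of finite index, we have $\dim\T\ge m$.
\end{prop}

\begin{proof}
Lift a smooth triangulation of $X$ to $Y$, and represent $[T]$ by an integral simplicial cycle $t$. The boundary map $\partial\colon C_3(Y)\to C_2(Y)$ is a matrix over $\Z[\Lambda]$. So is the map
$$
\partial'\colon C_3(Y)\oplus\Z[\Lambda]\to C_2(Y),\qquad (c,a)\mapsto\partial c+at .
$$
By the mean value inequality, the integrals of the form $\eta$ of Lemma \ref{lem:period} over the $2$-simplices are square summable. They define a continuous linear form on $\ell^2$-chains which vanishes on the image of $\partial$ but not on $t$. Hence the $\ell^2$-closure of the image of $\partial'$ strictly contains that of $\partial$, and their von Neumann dimensions differ by some $\varepsilon>0$.

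The lattice $\Lambda$ is residually finite, so it has a sequence $(\Lambda_k)$ as in Theorem \ref{thm:luck}. For large $k$ we obtain
$$
\operatorname{rank}\partial'_k-\operatorname{rank}\partial_k\ge\tfrac\varepsilon2\,[\Lambda:\Lambda_k]\ge m .
$$
The left hand side is the dimension of the subspace of $H_2(\Lambda_k\backslash Y,\R)$ spanned by the images of the $\Lambda$-translates of $T$, and these images are core tori.
\end{proof}

\subsection{End of the proof}

Let $X$ be as in Proposition \ref{prop:T}. Assertion (iii) of the Main Theorem is Proposition \ref{prop:V}: indeed, $H_2(\tilde X,\Z)$ is generated by spheres, so a closed form vanishing on $\pi_2(X)$ is exact on $\tilde X$.

Let $\alpha\in H^{1,1}(X,\R)$ be the pull-back of an ample class of $S$. It is ample, because $X\to S$ is finite. It lies in $\T^\perp$, because the map from a core torus to $S$ factors through a square. By Proposition \ref{prop:V}, the K\"ahler metrics in $\alpha$ are K\"ahler hyperbolic.

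The core tori are disjoint. Being totally real, they have normal bundles isomorphic to their tangent bundles, hence trivial. So the intersection form vanishes identically on $\T$. Consider the orthogonal decomposition
$$
H^2(X,\R)=H^{1,1}(X,\R)\oplus P,\qquad P=\{[\sigma+\bar\sigma]:\sigma\in H^0(X,K_X)\}.
$$
The intersection form is positive definite on $P$. By the Hodge index theorem, it is negative definite on $H^{1,1}(X,\R)\cap\alpha^\perp$. Since $\T\subset\alpha^\perp$, we get $\T\cap H^{1,1}(X,\R)=0$ and $\T\cap P=0$. Taking orthogonals,
$$
\Vh(X)+P=H^2(X,\R)=\Vh(X)+H^{1,1}(X,\R).
$$
The first equality gives (i). The second shows that $\Vh(X)\cap H^{1,1}(X,\R)$ has codimension $\dim\T\ge m$ in $H^{1,1}(X,\R)$, which is (ii). \qed

\section{Proofs of Corollaries}

Let $X$ be a surface given by the Main Theorem.

\subsection{Proof of Corollary \ref{cor:hodge}}

The K\"ahler cone is open in $H^{1,1}(X,\R)$, so by (ii) there is a K\"ahler metric $\omega$ on $X$ whose class is not hyperbolic. By (i), this class is the $(1,1)$-component of a class $[\omega+\sigma+\bar\sigma]\in\Vh(X)$. Thus $\Vh(X)$, which equals $\Vb(X)$ by (iii), is not a sub-Hodge structure. \qed

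\subsection{Proof of Corollary \ref{cor:skt}}

Keep $\omega$ and $\sigma$ as above. Let $C$ be a compact curve of genus at least two. Its Poincar\'e form is $\tilde d$-bounded. On $X\times C^{n-2}$, consider the K\"ahler metric
$$
\Omega=\omega+\omega_1+\dots+\omega_{n-2},
$$
where $\omega_k$ is the Poincar\'e form of the $k$-th copy of $C$. It is not K\"ahler hyperbolic, since its restriction to $X\times\{\mathrm{pt}\}$ is not. On the other hand, the lift of $\Omega+\sigma+\bar\sigma$ equals $d\theta$ for a bounded real $1$-form $\theta$. So $\Omega$ is H-S hyperbolic. Taking $(1,1)$-parts gives $\tilde\Omega=\partial a+\bar\partial\bar a$ with $a=\theta^{0,1}$, so $\Omega$ is SKT hyperbolic.

Suppose finally that $n\ge3$. The product of a $\tilde d$-bounded form with a closed form is $\tilde d$-bounded. The class of $\omega^2$ on $X$ is a multiple of $\alpha^2$, so $\omega^2$ is $\tilde d$-bounded. Every term in the expansion of $\Omega^{n-1}$ is divisible by $\omega^2$ or by some $\omega_k$. Hence $\Omega$ is balanced hyperbolic. \qed

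\begin{thebibliography}{BCDT24}

\bibitem[BCDT24]{BCDT24} F.~Bei, B.~Claudon, S.~Diverio and S.~Trapani, \emph{Weak K\"ahler hyperbolicity is birational}, arXiv preprint, 2024.

\bibitem[BH99]{BH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Cou14]{Cou14} R.~Coulon, \emph{On the geometry of Burnside quotients of torsion free hyperbolic groups}, Internat. J. Algebra Comput. \textbf{24} (2014), 251--345.

\bibitem[Dru02]{Dru02} C.~Dru\c tu, \emph{Quasi-isometry invariants and asymptotic cones}, Internat. J. Algebra Comput. \textbf{12} (2002), 99--135.

\bibitem[FM10]{FM10} K.~Fujiwara and J.~F.~Manning, \emph{$\mathrm{CAT}(0)$ and $\mathrm{CAT}(-1)$ fillings of hyperbolic manifolds}, J. Differential Geom. \textbf{85} (2010), 229--269.

\bibitem[Gro87]{Gro87} M.~Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, MSRI Publ. 8, Springer, 1987, 75--263.

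\bibitem[Gro91]{Gro91} M.~Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem[GT87]{GT87} M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1--12.

\bibitem[H\"or90]{Hor90} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ked09]{Ked09} J.~K\k{e}dra, \emph{Symplectically hyperbolic manifolds}, Differential Geom. Appl. \textbf{27} (2009), 455--463.

\bibitem[L\"uc94]{Luc94} W.~L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem[Mar26a]{Mar26a} S.~Marouani, \emph{Non-K\"ahler hyperbolicity: surfaces and codimension one}, arXiv:2611.07098.

\bibitem[Mar26b]{Mar26b} S.~Marouani, \emph{Energy functionals on SKT, balanced and Hermitian-symplectic hyperbolic manifolds}, arXiv:2612.05341.

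\bibitem[Mil76]{Mil76} J.~Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. \textbf{104} (1976), 235--247.

\bibitem[Min01]{Min01} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem[ST22]{ST22} M.~Stover and D.~Toledo, \emph{Residual finiteness for central extensions of arithmetic lattices in $\mathrm{PU}(n,1)$}, Michigan Math. J. \textbf{72} (2022), 559--597.

\end{thebibliography}

\end{document}
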